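\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ov}{\overline}
\newcommand{\HK}{H^1_{\mathcal K}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ball}{ball}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\title[Extreme points in punctured Hardy spaces]
{Extreme points in punctured Hardy spaces:\\
a short proof of Dyakonov's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\HK$ be the space of $H^1$ functions whose Fourier coefficients vanish
on a finite set $\mathcal K$ of positive integers. Dyakonov proved that a
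function of norm one is an extreme point of the unit ball of $\HK$ exactly
when its inner factor is a Blaschke product with at most $\#\mathcal K$ zeros
and a certain matrix satisfies a rank condition. We give a short proof of
this theorem. The bound on the inner factor $I$ is obtained by splitting the
Fourier series of $\ov Iq$, for a polynomial $q$, into two parts. Neither
Frostman's theorem nor model spaces are needed.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $\D$ be the open unit disk and $\T$ its boundary, carrying Lebesgue
measure of total mass one. The {\it spectrum} of a function
$f\in L^1=L^1(\T)$ is the set $\spec f$ of those $k\in\Z$ for which the
Fourier coefficient $\widehat f(k):=\int_\T\ov z^kf$ is nonzero. The
{\it Hardy space} $H^1$ is the subspace of $L^1$ determined by the condition
$\spec f\subset[0,\infty)$, and $H^\infty:=H^1\cap L^\infty$. Elements of
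$H^1$ are identified with their holomorphic extensions to $\D$.

Every nonzero $f\in H^1$ has a canonical factorization $f=IF$. Here $I$ is
{\it inner}, that is, $I\in H^\infty$ and $|I|=1$ a.e.\ on $\T$, while
$F\in H^1$ is {\it outer}, that is, $\log|F(0)|=\int_\T\log|F|>-\infty$.
Write $\ball(X)$ for the closed unit ball of a normed space $X$. A point of
the ball is {\it extreme} if it is not the average of two distinct points of
the ball. De Leeuw and Rudin \cite{dLR} showed that a unit-norm function
$f=IF$ is extreme in $\ball(H^1)$ if and only if $I$ is constant.

Dyakonov \cite{DAdv} extended this result to the {\it punctured Hardy spaces}
$$\HK:=\{f\in H^1:\ \widehat f(k_1)=\dots=\widehat f(k_M)=0\},$$
where $\mathcal K=\{k_1,\dots,k_M\}$ is a set of $M\ge0$ positive integers.
The aim of this note is to give a simpler proof of his theorem.

The statement involves a matrix, which is defined when $I$ is a {\it finite
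Blaschke product}. After a unimodular constant has been absorbed into $F$,
this means that
\begin{equation}\label{eq:blaschke}
I(z)=\prod_{j=1}^m\frac{z-a_j}{1-\ov a_jz}
\end{equation}
with $a_1,\dots,a_m\in\D$, repetitions being allowed. The integer $m\ge0$ is
the {\it degree} of $I$. Put
\begin{equation}\label{eq:QF}
Q(z):=\prod_{j=1}^m(1-\ov a_jz),\qquad F_0:=F/Q^2,\qquad
C_k:=\widehat{F_0}(k)\quad(k\in\Z),
\end{equation}
and define real numbers $A^\pm_{j,l}$ and $B^\pm_{j,l}$ by
\begin{equation}\label{eq:AB}
A^\pm_{j,l}+iB^\pm_{j,l}:=C_{k_j+l-m}\pm C_{k_j-l-m}.
\end{equation}
These are the entries of four matrices $\mathcal A^\pm$, $\mathcal B^\pm$,
with rows indexed by $1\le j\le M$. The columns are indexed by $0\le l\le m$
for the plus sign and by $1\le l\le m$ for the minus sign. Together they form
the $2M\times(2m+1)$ matrix
$$\mathfrak M:=
\begin{pmatrix}
\mathcal A^+&\mathcal B^-\\
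\mathcal B^+&-\mathcal A^-
\end{pmatrix}.$$

\begin{thm}[Dyakonov {\cite[Theorem 1.1]{DAdv}}]\label{thm:main}
Suppose that $f=IF\in\HK$, where $I$ is inner, $F$ is outer and $\|f\|_1=1$.
For $f$ to be an extreme point of $\ball(\HK)$, it is necessary and
sufficient that
\par{\rm(a)} $I$ be a finite Blaschke product of degree $m\le M$, and
\par{\rm(b)} $\rank\mathfrak M=2m$.
\end{thm}

When $M=0$, this is the de Leeuw--Rudin theorem. The next example, taken from
\cite{DCR}, shows condition (b) at work.

\begin{exmp}
Let $\mathcal K=\{k\}$ with $k\ge2$, and let $f=zF$, where $F$ is a unit-norm
outer function with $\widehat F(k-1)=0$. Then $m=1$ and $F_0=F$. The first
column of $\mathfrak M$ vanishes, and the other two have determinant
$|C_{k-2}|^2-|C_k|^2$. Hence $f$ is extreme exactly when
$|\widehat F(k-2)|\ne|\widehat F(k)|$.
\end{exmp}

The only earlier proof known to us is the one in \cite{DAdv}, which is also
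sketched in \cite{DCR}. Its main part is the necessity of (a). This requires
a large supply of bounded real functions $h$ with $Ih\in H^\infty$, even
though $I$ may have no zeros at all. Dyakonov first describes these functions
for finite Blaschke products, by means of model spaces. He then uses
Frostman's theorem to pass from $I$ to a Blaschke product
$(I-w)/(1-\ov wI)$, counts its zeros with the help of Rouch\'e's theorem,
splits off a factor of degree $M+1$, and transfers the functions attached to
that factor back to $I$.

We replace this construction by a single formula, valid for every inner
function. Given a polynomial $q$, let $\ov g$ be the part of $\ov Iq$ with
negative frequencies, and take $h=g+\ov g$. Then $Ih\in H^\infty$, and $h$
can be constant only if $I$ divides $q$. Condition (a) follows because a
polynomial of degree at most $M$ has $M+1$ coefficients, while there are only
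$M$ holes. Model spaces also disappear from the proof of the rank condition,
where it is enough to know that a real function has a symmetric spectrum.

Several ingredients are borrowed. From \cite{DAdv} we keep the division into
two steps, the idea of counting dimensions, and the coordinates that lead to
$\mathfrak M$; our second step is a shortened version of Dyakonov's. For
$q=1$, our $h$ is $I+\ov I$ up to an additive constant, which is the
perturbation used by de Leeuw and Rudin. The map $q\mapsto\ov g$ is the
Hankel operator with symbol $\ov I$, and deducing rationality from a
polynomial in its kernel is the classical idea behind Kronecker's theorem
(see \cite[Chapter 1]{P}), though we do not use that theorem. Bounds akin to
(a) also occur for $H^1$ on finite bordered Riemann surfaces, in the work of
Forelli \cite{F} and of Gamelin and Voichick \cite{GV}.

Section 2 recalls the standard test for extreme points. Section 3 shows that
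(a) is necessary, and Section 4 shows that, under (a), extremality is
equivalent to (b).

\section{Preliminaries}

Besides the canonical factorization and the inclusion
$H^1\cdot H^\infty\subset H^1$, we use two textbook facts (see
\cite[Chapter II]{G}). The first is that a nonzero $H^1$ function is nonzero
a.e.\ on $\T$. The second is Smirnov's maximum principle, in the following
form: if $F\in H^1$ is outer, then
\begin{equation}\label{eq:smirnov}
u\in L^\infty\ \text{ and }\ Fu\in H^1\quad\Longrightarrow\quad
u\in H^\infty.
\end{equation}

Let $L^\infty_\R$ denote the space of real-valued $L^\infty$ functions. The
lemma below is classical (cf.\ \cite[Chapter V, Section 9]{Gam} and
\cite[Lemma 2.1]{DAdv}), and we include its usual proof.

\begin{lem}\label{lem:test}
Let $X$ be a real-linear subspace of $H^1$, and let $f\in X$ have norm $1$.
Then $f$ is extreme in $\ball(X)$ if and only if the real vector space
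$$W:=\{h\in L^\infty_\R:\ fh\in X\}$$
consists of the constants alone, that is, if and only if $\dim W=1$.
\end{lem}

\begin{proof}
Suppose $h\in W$ is nonconstant. Subtracting a constant and rescaling, we
arrange that $\int_\T|f|h=0$ and $|h|\le1$. Then $f$ is the average of the
two distinct functions $f(1\pm h)\in X$, each of norm $1$.

Conversely, suppose $f\pm v\in\ball(X)$ with $v\ne0$, and put $h:=v/f$. Then
$$\int_\T|f|\,\bigl(|1+h|+|1-h|-2\bigr)\le0.$$
The integrand is nonnegative, so it vanishes a.e., which forces $h\in[-1,1]$
a.e. Thus $h\in W$. If $h$ were a constant, then one of $f\pm v$ would have
norm $1+|h|>1$.
\end{proof}

In the next two sections, $f=IF$ is as in Theorem \ref{thm:main}, and $W$ is
the space associated with $f$ and $X=\HK$.

\section{Proof of Theorem \ref{thm:main}: Step 1}

Assume that $f$ is extreme. We prove (a).

Let $q$ be a complex polynomial of degree at most $M$. The spectrum of
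$\ov Iq$ lies in $(-\infty,M]$. Separating the nonnegative frequencies from
the negative ones, we write
\begin{equation}\label{eq:split}
\ov Iq=r+\ov g,
\end{equation}
where $r$ is a polynomial and $\spec g\subset[1,\infty)$. Since $\ov Iq$ and
$r$ are bounded on $\T$, we have $g\in H^\infty$. The function $h:=g+\ov g$
therefore belongs to $L^\infty_\R$, and by \eqref{eq:split},
$$fh=F\,(Ig+q-Ir)\in H^1.$$

The map
\begin{equation}\label{eq:map}
q\longmapsto\bigl(\widehat{fh}(k_1),\dots,\widehat{fh}(k_M)\bigr)
\end{equation}
is real-linear, from a space of real dimension $2M+2$ to one of real
dimension $2M$. Choose $q\ne0$ in its kernel. For this $q$ we have
$fh\in\HK$, so $h$ is constant by Lemma \ref{lem:test}. Hence
$\widehat g(n)=\widehat h(n)=0$ for all $n\ge1$. Thus $g=0$, and
\eqref{eq:split} becomes
$$q=Ir.$$

It follows that $I$ is rational and that its zeros in $\D$, counted with
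multiplicity, are among those of $q$. So there are $m\le M$ of them. Being
bounded on $\D$, the function $I$ has no poles in $\ov\D$. Dividing it by the
Blaschke product with these $m$ zeros leaves a function that is holomorphic
and zero-free on $\ov\D$ and unimodular on $\T$. By the maximum principle,
applied to this function and its reciprocal, it is constant. This proves (a).

\section{Proof of Theorem \ref{thm:main}: Step 2}

Now let $I$ be given by \eqref{eq:blaschke}. By Lemma \ref{lem:test} and
Step 1, the theorem will follow once we show that
\begin{equation}\label{eq:dim}
\dim W=2m+1-\rank\mathfrak M.
\end{equation}

The polynomial $Q$ from \eqref{eq:QF} has no zeros in $\ov\D$. Hence
$F_0\in H^1$, and the substitution $t=|Q|^2h$ is a linear bijection of
$L^\infty_\R$ onto itself. On $\T$ we have $I=z^m\ov Q/Q$, and so
$$fh=z^mtF_0.$$
If $fh\in H^1$, then $Fz^mt=Q^2fh\in H^1$, and \eqref{eq:smirnov} gives
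$\spec t\subset[-m,\infty)$. As $t$ is real, its spectrum is symmetric about
$0$ and therefore lies in $[-m,m]$. Conversely, if $\spec t\subset[-m,m]$,
then $z^mt$ is a polynomial and $fh\in H^1$. Thus $fh\in H^1$ if and only if
$$t=\sum_{l=0}^m\alpha_l\,(z^{-l}+z^l)-i\sum_{l=1}^m\beta_l\,(z^{-l}-z^l)$$
for a (unique) vector
$x=(\alpha_0,\dots,\alpha_m,\beta_1,\dots,\beta_m)\in\R^{2m+1}$.

For such $t$, definition \eqref{eq:AB} shows that the $k_j$th Fourier
coefficient of $z^mtF_0$ is
$$\widehat{fh}(k_j)=\sum_{l=0}^m\alpha_l\,(A^+_{j,l}+iB^+_{j,l})
+\sum_{l=1}^m\beta_l\,(B^-_{j,l}-iA^-_{j,l}).$$
The real and imaginary parts of this number are the $j$th and $(M+j)$th
entries of $\mathfrak Mx$. Consequently, $h\mapsto x$ is an isomorphism of
$W$ onto $\ker\mathfrak M$. This gives \eqref{eq:dim}, and Theorem
\ref{thm:main} is proved.\qed

\medskip\noindent{\it Remark.} The same proof applies to any real-linear
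subspace $X\subset H^1$ of finite real codimension $d$. In Step 1, let $q$
range over the polynomials of degree at most $\lfloor d/2\rfloor$, a space of
real dimension greater than $d$, and replace \eqref{eq:map} by
$q\mapsto fh+X\in H^1/X$. In Step 2, replace $\mathfrak M$ by the map
$t\mapsto z^mtF_0+X$, defined on the real trigonometric polynomials of degree
at most $m$. We find that a unit-norm function $f=IF\in X$ is extreme in
$\ball(X)$ if and only if $I$ is a finite Blaschke product of degree
$m\le d/2$ and this last map has rank $2m$.

\begin{thebibliography}{9}

\bibitem{dLR} K. de Leeuw and W. Rudin, {\it Extreme points and extremum
problems in $H_1$}, Pacific J. Math. \textbf{8} (1958), 467--485.

\bibitem{DCR} K. M. Dyakonov, {\it A Rudin--de Leeuw type theorem for
functions with spectral gaps}, C. R. Math. Acad. Sci. Paris \textbf{359}
(2021), 797--803; arXiv:2203.09069.

\bibitem{DAdv} K. M. Dyakonov, {\it Nearly outer functions as extreme points
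in punctured Hardy spaces}, Adv. Math. \textbf{401} (2022), 108330;
arXiv:2102.05857.

\bibitem{F} F. Forelli, {\it Extreme points in $H^1(R)$}, Canad. J. Math.
\textbf{19} (1967), 312--320.

\bibitem{Gam} T. W. Gamelin, {\it Uniform algebras}, Prentice-Hall, Englewood
Cliffs, NJ, 1969.

\bibitem{GV} T. W. Gamelin and M. Voichick, {\it Extreme points in spaces of
analytic functions}, Canad. J. Math. \textbf{20} (1968), 919--928.

\bibitem{G} J. B. Garnett, {\it Bounded analytic functions}, Revised first
edition, Springer, New York, 2007.

\bibitem{P} V. V. Peller, {\it Hankel operators and their applications},
Springer, New York, 2003.

\end{thebibliography}
\end{document}
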